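\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\id}{id}

\title{Common zeros of iterated H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P30, 37F80}
\keywords{arithmetic dynamics, H\'enon map, compositional independence, unlikely intersections, reversible automorphism}

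\begin{document}

\begin{abstract}
Let $f$ and $g$ be H\'enon type automorphisms of $\A^2_\C$ with no common iterate, and let $c$ be a polynomial map that is not an iterate of either. We show that the solutions of $f^m(p)=g^n(p)=c(p)$ are Zariski dense in exactly two situations, in both of which $c$ is an automorphism. Both occur for compositionally independent maps over $\Q$. Thus a question of Hsia and Tucker has a negative answer for H\'enon maps, and a non-density theorem of Noytaptim and Zhong requires exceptions. We also classify the curves that contain infinitely many solutions, and thereby strengthen non-density to finiteness outside explicit cases. Along the way we extend the dynamical Manin--Mumford theorem of Gauthier and Zhang from $f^m(p)=p$ to $f^m(p)=c(p)$.
\end{abstract}

\maketitle

\section{Introduction}

Two dominant self-morphisms of a variety are \emph{compositionally independent} if they freely generate a free semigroup. We write composition as a product, so that $f^n$ is the $n$th iterate of $f$, and we put $\N=\{1,2,\dots\}$. Hsia and Tucker asked the following.

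\begin{quest}\label{q:HT}\cite[Question 19]{HT17}
Let $f,g$ be compositionally independent dominant self-morphisms of a complex variety $V$, and let $c:V\to V$ be a morphism. Does some proper Zariski closed subset contain every $p\in V(\C)$ such that $f^n(p)=g^n(p)=c(p)$ for some $n\in\N$?
\end{quest}

This is a dynamical counterpart of the bounds on $\gcd(a^n-1,b^n-1)$ found by Bugeaud, Corvaja and Zannier \cite{BCZ03} for integers and by Ailon and Rudnick \cite{AR04} for polynomials. Positive answers have been given in the following cases.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$V$ & $f$ and $g$ & Reference\\
\hline
$\A^1$ & polynomials & \cite{HT17}\\
$\P^1$ & rational maps, except certain M\"obius pairs & \cite{NZ25}, \cite{YZ26}\\
$(\P^1)^n$ & split maps of equal degree $\geq2$ over $\overline\Q$ & \cite{NZ24}\\
$\A^2$ & regular skew products of equal degree $\geq 2$ over $\overline\Q$ & \cite{NZ24}\\
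$\A^2$ & regular endomorphisms of degree $\geq2$ over $\C$ & \cite{Zh26}\\
\hline
\end{tabular}
\end{center}

An automorphism of $\A^2_\C$ is of \emph{H\'enon type} if its dynamical degree $\lim(\deg f^n)^{1/n}$ exceeds $1$. By Friedland and Milnor \cite{FM89}, it is then conjugate to a composition of maps $(x,y)\mapsto(y,P(y)-\kappa x)$ with $\deg P\geq2$ and $\kappa\neq0$. For two such maps we write $f\sim g$ if $f^k=g^l$ for some $k,l\in\N$. Compositional independence implies $f\not\sim g$ and $f\not\sim g^{-1}$. Given a morphism $c:\A^2\to\A^2$ and a set $I\subset\N^2$, put
\[
Z_{m,n}=\{p\in\C^2: f^m(p)=g^n(p)=c(p)\},\qquad Z_I=\bigcup_{(m,n)\in I}Z_{m,n},\qquad Z=Z_{\N^2}.
\]
Question \ref{q:HT} concerns the case where $I$ is the diagonal.

For maps with no common iterate, $Z$ is known not to be dense when $c=\id$, by Dujardin and Favre \cite{DF17} and Abboud \cite{Ab24a}, and when $c$ is constant, by Abboud \cite{Ab24b}. The first main theorem of Noytaptim and Zhong \cite[Theorem 1.2]{NZ24} asserts non-density for compositionally independent H\'enon type maps over a number field and every $c$ that is not one of their iterates. That assertion turns out to have exceptions. Our first result finds all of them, over $\C$ and for every set of exponents.

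\begin{defn}\label{def:exc}
A \emph{reflection} is an automorphism of $\A^2$ conjugate to $(x,y)\mapsto(y,x)$. A pair $(m,n)\in\N^2$ is \emph{exceptional} if $c$ is an automorphism and either
\begin{enumerate}
\item[(E1)] $c^{-1}f^m$ and $c^{-1}g^n$ are inverse to each other, or
\item[(E2)] $c^{-1}f^m$ and $c^{-1}g^n$ are both reflections.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:dense}
Let $f,g$ be H\'enon type automorphisms of $\A^2_\C$ with $f\not\sim g^{\pm1}$. Let $c:\A^2_\C\to\A^2_\C$ be a morphism that is not a positive iterate of $f$ or $g$, and let $I\subset\N^2$. Then $Z_I$ is Zariski dense if and only if $I$ contains exceptional pairs with $\min(m,n)$ arbitrarily large. In particular, $Z$ is not Zariski dense if $c$ is not an automorphism.
\end{thm}

\begin{ex}\label{ex:counter}
Let $c(x,y)=(y,x)$.

(1) Take $f=(y,\,y^2-2x)$ and $g=cf^{-1}c=(y,\,(y^2-x)/2)$. Every pair $(n,n)$ satisfies (E1), so the equations $f^n(p)=c(p)$ and $g^n(p)=c(p)$ are equivalent. We have $f=c\theta$ and $g=c\theta^{-1}$ with $\theta=(y^2-2x,y)$. No nonzero power of $\theta$ is affine, so $\langle c,\theta\rangle=\Z/2*\Z$ by the amalgamated product structure of $\Aut(\A^2)$. Hence $f$ and $g$ are compositionally independent.

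(2) Take $f=(y,\,y^2-x)$ and $g=(y,\,y^3-x)$. Here $cfc=f^{-1}$, so $cf^m$ is conjugate to one of the reflections $c$ and $cf$. The same holds for $g$, and every pair satisfies (E2). The maps are compositionally independent, since an automorphism determines the sequence of degrees of its reduced word \cite{FM89}.

In both cases Theorem \ref{thm:dense} shows that $\bigcup_nZ_{n,n}$ is Zariski dense.
\end{ex}

These are counterexamples to Question \ref{q:HT} and to \cite[Theorem 1.2]{NZ24} as stated. The proof of \cite[Proposition 2.4]{NZ24} assumes that $f$ multiplies the height attached to $\max(G_f^+,G_f^-)$ by its degree $d$, whereas $G_f^-\circ f=d^{-1}G_f^-$. The quantities that are small at a solution $p$ are the forward height of $p$ and the backward height of $c(p)$. So the non-density statement also needs a new proof, even over number fields.

Since $Z_{m,n}$ is defined by four equations in two unknowns, one expects more than non-density, namely finiteness. We therefore determine the curves that carry infinitely many solutions, starting with a single equation. Call an automorphism $\sigma$ a \emph{mirror} of $f$ if $\sigma^{-1}f^m$ is a reflection for infinitely many $m\in\N$. A mirror conjugates an iterate of $f$ to its inverse (Lemma \ref{lem:fix}). In particular, $f$ has no mirror unless $\Jac f$ is a root of unity.

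\begin{thm}\label{thm:one}
Let $f$ be of H\'enon type, $c:\A^2\to\A^2$ a morphism, and $C\subset\A^2$ an irreducible curve, all over $\C$. The set
\[
\{p\in C: f^m(p)=c(p)\text{ for some }m\in\N\text{ with }f^m|_C\neq c|_C\}
\]
is infinite if and only if $c$ agrees on $C$ with a mirror of $f$.
\end{thm}

The case $c=\id$ is the dynamical Manin--Mumford conjecture of Dujardin and Favre \cite{DF17}, recently proved by Gauthier and Zhang \cite{GZ26}. For two equations the answer is as follows. Let $H_C$ be the group of automorphisms of $\A^2$ that fix $C$ pointwise.

\begin{thm}\label{thm:curves}
Let $f,g$ be of H\'enon type, $c$ a morphism, and $C$ an irreducible curve, all over $\C$. Then $C\cap Z$ is infinite if and only if one of the following holds.
\begin{enumerate}
\item On $C$, the map $c$ agrees with a positive iterate of $f$ and with one of $g$.
\item On $C$, it agrees with a positive iterate of one of $f,g$ and with a mirror of the other.
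\item On $C$, it agrees with a mirror $\sigma$ of $f$ and with a mirror $\rho$ of $g$; some $\tau\in H_C$ satisfies $\tau^{-1}g\tau\sim f$; and for infinitely many reflections $r$ with $rfr\sim f^{-1}$, the group $\langle H_C,r\rangle$ contains $\sigma^{-1}f^m$ and $\rho^{-1}g^n$ for some $m,n\in\N$.
\end{enumerate}
Moreover, (3) holds whenever $C$ contains distinct points $p_i\in Z_{m_i,n_i}$ with $m_i,n_i\to\infty$.
\end{thm}

Theorems \ref{thm:dense} and \ref{thm:curves} describe the Zariski closure of $Z$ up to a finite set.

\begin{cor}\label{cor:finite}
In the setting of Theorem \ref{thm:dense}, suppose that only finitely many pairs are exceptional, as happens when $c$ is not an automorphism.
\begin{enumerate}
\item If one of $f,g$ has no mirror, or if no positive iterates of $f$ and $g$ are conjugate, then $\bigcup_{m,n\geq N}Z_{m,n}$ is finite for large $N$.
\item If neither map has a mirror, for instance if neither Jacobian is a root of unity, then $Z=\bigcup_{m,n\leq N}Z_{m,n}$ for some $N$. Thus $Z$ is finite unless $f^m=g^n=c$ holds identically on a curve for some $m,n$.
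\end{enumerate}
\end{cor}

Our finiteness statements are not effective, and we do not treat automorphisms that are not of H\'enon type. The proofs have four steps.
\begin{enumerate}
\item[\textbf{(I)}] Two Green's functions $G_f^+$ and $G_g^+\circ b$ together control $\log^+\|\cdot\|$, unless $b$ is an automorphism conjugating iterates (Proposition \ref{prop:dich}). This bounds the heights of solutions and makes four canonical heights small.
\item[\textbf{(II)}] Three unrelated heights of this kind cannot be small on a dense set (Proposition \ref{prop:three}). This forces (E1) or (E2).
\item[\textbf{(III)}] In the exceptional cases, transverse intersections of stable manifolds produce a dense set of solutions.
\item[\textbf{(IV)}] On a curve, two small heights already force a conjugacy (Proposition \ref{prop:two}).
\end{enumerate}

The passage from small points to an identity of Green's functions, the use of Lamy's work \cite{La01}, and the role of reflections all come from \cite{DF17}. Step (IV) follows the strategy of \cite{GZ26}, which applies Xie's algebraization method \cite{Xi24} over the function field of the curve. That paper treats the pair $(f,f^{-1})$. For two different maps we must also prove that the dynamical degrees are multiplicatively dependent, which we do by running the method on the tangent bundle.

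\section{Arithmetic dynamics of H\'enon type maps}

From now on $f$ and $g$ are of H\'enon type, with dynamical degrees $d$ and $d'$. The letter $B$ denotes positive constants that may change from line to line.

\subsection{Normal forms and symmetries}
By \cite{FM89} there are $\nu\in\N$ and polynomials $x_i$ $(i\in\Z)$ such that each $(x_i,x_{i+1})$ is a coordinate system on $\A^2$ and
\begin{equation}\label{eq:rec}
x_i\circ f=x_{i+\nu},\qquad x_{i+1}=P_i(x_i)-\kappa_ix_{i-1}.
\end{equation}
Here $P_i$ and $\kappa_i\neq0$ are $\nu$-periodic in $i$, $d_i=\deg P_i\geq2$, and $d=d_1\cdots d_\nu$. We fix such a sequence, use $(x_{1-i})_i$ for $f^{-1}$, and write $y_j$ and $d_j'$ for the corresponding data of $g$. Define rational weights by
\[
w_1^+=w_0^-=1,\qquad w_{i+1}^+=d_iw_i^+,\qquad w_{i-1}^-=d_iw_i^-.
\]

\begin{lem}[{cf. \cite[Proposition 4.2]{BS91}}]\label{lem:branch}
If $\gamma\in\A^2(\C((t)))$ has a pole, there is $\alpha\in\Q_{>0}$ such that $x_i(\gamma)$ has a pole of order $\alpha w_i^+$ for all large $i$. Consequently $\deg f^n(C)\to\infty$ for every curve $C$, and $f$ has no periodic curve.
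\end{lem}

\begin{proof}
The pole orders $o_i$ satisfy $\max(o_{i-1},o_i)\geq1$, so they cannot decrease strictly forever. Once $o_i\geq o_{i-1}$, \eqref{eq:rec} gives $o_{j+1}=d_jo_j$ for all $j\geq i$. For the last assertions, apply this to the branches of $C$ at infinity.
\end{proof}

Let $E(f)$ be the group of automorphisms $\sigma$ with $\sigma f\sigma^{-1}\sim f^{\pm1}$, and let $E^+(f)$ be the subgroup with sign $+$. We call the other elements of $E(f)$ \emph{reversors}. Comparing dynamical degrees gives $\sigma f^k\sigma^{-1}=f^{\pm k}$ for all sufficiently divisible $k$.

The group $\Aut(\A^2_\C)$ is the amalgamated product of its affine and triangular subgroups. The degree of a reduced word is the product of the degrees of its letters, and every involution is conjugate to a linear one \cite{FM89}. A H\'enon type map acts on the Bass--Serre tree by translation along an axis. Lamy \cite[\S4]{La01} proved that two such axes sharing a half-line are equal, and that the pointwise stabilizer of an axis is finite. It follows that $E(f)$ is the stabilizer of the axis of $f$, that $\langle f\rangle$ has finite index in $E(f)$, and that the signed translation length $E^+(f)\to\Z$ has finite kernel.

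\begin{lem}\label{lem:deg}
If $f\not\sim g$, then $\deg(g^nf^{-m})\geq B^{-1}d^md'^n$ for all large $m,n$.
\end{lem}

\begin{proof}
Let $o$ be the vertex fixed by the affine group. By Lamy's results, $f^{-m}o$ and $g^{-n}o$ converge to different ends of the tree. So for large $m,n$ the segment joining them contains a fixed vertex $\theta o$. Then $\deg(g^nf^{-m})=\deg(g^n\theta)\deg(\theta^{-1}f^{-m})$.
\end{proof}

\begin{lem}\label{lem:fix}
\begin{enumerate}
\item If $\id\neq w\in E^+(f)$, then $\Fix(w)$ is a finite set of $f$-periodic points. A reversor with infinitely many fixed points is a reflection.
\item Let $\sigma$ be a reversor and $u_m=\sigma^{-1}f^m$. For sufficiently divisible $k$,
\begin{equation}\label{eq:fix}
\Fix(u_{m+2kj})=f^{-kj}(\Fix(u_m))\qquad(m,j\in\Z).
\end{equation}
The fixed points of all those $u_m$ that are not reflections are defined over one finitely generated field.
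\item Every mirror is a reversor.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The proper closed set $\Fix(w)$ is invariant under an iterate of $f$, so it is finite by Lemma \ref{lem:branch}. If a reversor $u$ fixes a curve pointwise, then so does $u^2\in E^+(f)$. Hence $u$ is an involution with a curve of fixed points.

(2) We have $u_{m+2kj}=f^{-kj}u_mf^{kj}$. By (1), the points in question lie in finitely many $f$-orbits.

(3) If $u=\sigma^{-1}f^m$ and $uf^k$ are both involutions, then $uf^ku^{-1}=f^{-k}$.
\end{proof}

\subsection{Absolute values on finitely generated fields}
Let $K\subset\C$ be any finitely generated field over which the objects under discussion are defined. We use Moriwaki's heights \cite{Mo00}, in the form of \cite[Chapter 3]{CM20}. There is a measure space $M_K$ of absolute values on $K$ such that $\int\log|a|_v\,dv=0$ for all $a\in K^*$. The archimedean ones come from embeddings $K\to\C$ and have total mass $1$.

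Explicitly, for $\Q(t_1,\dots,t_s)$ one takes evaluation at the algebraically independent points of $(S^1)^s$, with Haar measure; the $p$-adic Gauss norms and $\exp(\deg)$, each with mass $1$; and $\exp(-\mathrm{ord}_Q)$ for each nonconstant irreducible $Q\in\Z[t_1,\dots,t_s]$ up to sign, with mass the sum of the degree and the logarithmic Mahler measure of $Q$. One passes to finite extensions using local degrees. We include the given embedding $K\subset\C$ in $M_K$, with mass zero if necessary.

An \emph{adelic constant} is an integrable function $M_K\to\R_{\geq0}$. Let $\C_v$ be the completed algebraic closure of $K_v$. Unless a place is specified, an estimate is asserted on $\C_v$-points for all $v$, and $O(1)$ denotes a term bounded by an adelic constant.

Let $X\subset\A^N_K$ be a closed subvariety and $\Phi=(\Phi_v)$ a family of functions $X(\C_v)\to\R_{\geq0}$. For a finite extension $L/K$ and $p\in X(L)$, put
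\[
h_\Phi(p)=\frac1{[L:K]}\int_{M_K}\sum_{\iota:L\to\C_v}\Phi_v(\iota p)\,dv,
\]
where $\iota$ runs over the $K$-embeddings. All our families are limits of expressions in absolute values of polynomials, so the integrand is measurable. The family $\ell=\log^+\|\cdot\|$ gives the Weil height $h$. It has the Northcott property: $X(L)$ has finitely many points of bounded height.

\subsection{Green's functions and canonical heights}
Put $\ell_i=\log\max(1,|x_i|,|x_{i+1}|)$ and $G_f^\pm=\lim_n d^{-n}\ell_0\circ f^{\pm n}$. Then $G_f^\pm\circ f=d^{\pm1}G_f^\pm$ and $G_{f^{-1}}^+=G_f^-$. The standard filtration estimates \cite{BS91,Ka13} give an adelic constant $R$ such that, uniformly in $i$,
\begin{align}
\log|x_{i+1}|&=w_{i+1}^+G_f^++O(1)\quad\text{if }|x_{i+1}|\geq|x_i|\text{ and }\log|x_{i+1}|>R,\label{eq:filt}\\
\ell_i&=\max(w_{i+1}^+G_f^+,\,w_i^-G_f^-)+O(1).\label{eq:max}
\end{align}
Indeed, the condition in \eqref{eq:filt} passes from $i$ to $i+1$ and gives $\log|x_{i+2}|=d_{i+1}\log|x_{i+1}|+O(1)$, while $\ell_{i+1}\leq d_{i+1}\ell_i+O(1)$ everywhere. One telescopes these relations and their analogues for $f^{-1}$. Both $R$ and the errors are bounded by linear combinations of finitely many functions $|\log|a|_v|$ with $a\in K^*$, so they are integrable.

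At an archimedean place, $G_f^+$ is continuous and plurisubharmonic. The set $\{G_f^+>0\}$ is connected, $G_f^+$ is pluriharmonic on it, and both this set and its complement are unbounded \cite{BS91,HO94}. In the coordinates $(s,u)=(x_0/x_1,1/x_1)$ we have, near $(0,0)$,
\begin{equation}\label{eq:bott}
G_f^+=-\log|\beta_f(s,u)|,
\end{equation}
where the B\"ottcher function $\beta_f$ is $u$ times a nonvanishing holomorphic germ \cite{HO94}.

Let $h_f^\pm$ be the heights attached to $G_f^\pm$. They satisfy $h_f^\pm\leq B(1+h)$ and $h_f^\pm\circ f=d^{\pm1}h_f^\pm$. Therefore, for $p\in\A^2(\overline K)$,
\begin{equation}\label{eq:small}
f^m(p)=c(p)\quad\Longrightarrow\quad h_f^+(p)+h_f^-(c(p))\leq Bd^{-m}(1+h(p)).
\end{equation}

If $a:\Gamma\to\A^2$ is a finite morphism from a smooth affine curve $\Gamma\subset\A^N$, then
\begin{equation}\label{eq:curve}
\ell\leq B\,G_f^+\circ a+O(1)\quad\text{on }\Gamma.
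\end{equation}
To see this, take $i$ large. By Lemma \ref{lem:branch}, the polar divisor of $x_i\circ a$ dominates those of the coordinates of $\Gamma$, so $\ell\leq\ell_i\circ a+O(1)$. Also $w_i^-G_f^-\circ a\leq\ell/2+O(1)$. Now apply \eqref{eq:max}.

\subsection{Growth along the filled Julia set}
A \emph{monomial} is a finite product $\prod x_i^{k_i}$ with $0\leq k_i<d_i$. Monomials span $\C[\A^2]$, because \eqref{eq:rec} rewrites $x_i^{d_i}$ in terms of lower total degree in the symbols $x_j$. By uniqueness of mixed radix expansions, distinct monomials have distinct weights $\sum k_iw_i^-$, and also distinct weights $\sum k_iw_i^+$. Expansions of this kind appear in Bousch's notes \cite{Bo94}. Up to sign, the function $\delta$ below is the eigenvaluation of $f^{-1}$ in the sense of Favre and Jonsson \cite{FJ07}.

We say that a statement holds \emph{far out} if it holds on $\{G_f^->A_0G_f^++R\}$ for some $A_0\geq1$ and some adelic constant $R$.

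\begin{lem}\label{lem:delta}
The monomials form a basis of $\C[\A^2]$. For $Q\neq0$, let $\delta(Q)$ be the largest $w^-$-weight of a monomial in $Q$, and put $\delta(0)=-\infty$. Then:
\begin{enumerate}
\item for $Q\neq 0$ we have $\log|Q|=\delta(Q)G_f^-+O(1)$ far out;
\item $-\delta$ is a valuation, and $\delta(Q)>0$ if and only if $Q$ is nonconstant;
\item the Jacobian determinant satisfies $\delta(\{Q_1,Q_2\})\leq\delta(Q_1)+\delta(Q_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$. By \eqref{eq:max}, far out we have $\ell_i=w_i^-G_f^-+O(1)$ and $\ell_{i+1}=w_{i+1}^-G_f^-+O(1)$. After enlarging $R$ we get $\ell_i>\ell_{i+1}$, and so $\log|x_i|=w_i^-G_f^-+O(1)$. Hence in a nontrivial linear combination of monomials, the term of largest weight dominates far out. At an archimedean place $G_f^-$ is unbounded on this region, as one sees from an escaping backward orbit. This proves linear independence, (1) and (2).

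For (3), fix $j$ and put $J_i=\{x_i,x_j\}$. Then $J_j=0$, $J_{j-1}$ is constant, and $\kappa_iJ_{i-1}=P_i'(x_i)J_i-J_{i+1}$. Descending induction gives $\delta(J_i)\leq w_i^-$ for $i\leq j$. So (3) holds for the $x_i$. It extends to monomials by the Leibniz rule, and to all polynomials by bilinearity.
\end{proof}

\begin{prop}\label{prop:dich}
Let $b:\A^2\to\A^2$ be a nonconstant morphism. Unless $b$ is an automorphism with $b^{-1}gb\sim f$, there is $\lambda\in\Q_{>0}$ such that for all large $A$,
\begin{equation}\label{eq:dich}
\max(AG_f^+,\,\lambda G_g^+\circ b)=\max(AG_f^+,\,G_f^-)+O(1).
\end{equation}
In that case $\ell\leq B\max(G_f^+,G_g^+\circ b)+O(1)$.
\end{prop}

\begin{proof}
Put $Y_j=y_j\circ b$ and $o_j=\delta(Y_j)$. Since $b$ is nonconstant, $\max(o_{j-1},o_j)>0$ for all $j$.

\smallskip\noindent\textbf{Case I.} Suppose $o_j\geq o_{j-1}$ for some $j$. Then $o_{j+1}=d_j'o_j>o_j>0$. By Lemma \ref{lem:delta}(1), far out $b$ takes values in the region where \eqref{eq:filt} applies to $(y_j,y_{j+1})$. Thus $\lambda G_g^+\circ b=G_f^-+O(1)$ far out, for some $\lambda\in\Q_{>0}$. On the complement of this region, \eqref{eq:max} gives $\ell_0\leq A_0G_f^++O(1)$. So there both sides of \eqref{eq:dich} equal $AG_f^++O(1)$ when $A$ is large. This proves \eqref{eq:dich}, and the last assertion follows from \eqref{eq:max}.

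\smallskip\noindent\textbf{Case II.} Suppose $(o_j)$ is strictly decreasing. Then all $o_j$ are positive and $o_{j-1}=d_j'o_j$, so $o_j\to0$ as $j\to+\infty$.

We claim that $b$ is proper. Let $\gamma\in\A^2(\C((t)))$ have a pole, and choose $i_0$ so that the conclusion of Lemma \ref{lem:branch} holds for $i\geq i_0$. Take $j$ with $o_j<w_{i_0}^-$. Then $Y_j$ is a nonconstant combination of monomials in the $x_i$ with $i>i_0$. These monomials have distinct pole orders along $\gamma$, so $Y_j(\gamma)$ has a pole. The claim follows from the valuative criterion.

In particular $b$ is finite, so $\Jac b\neq0$. Since $\{Y_j,Y_{j+1}\}$ is a nonzero constant multiple of $\Jac b$, Lemma \ref{lem:delta}(3) gives $\delta(\Jac b)\leq o_j+o_{j+1}\to0$. Hence $\Jac b$ is constant. So $b$ is a finite \'etale cover of $\C^2$, and therefore an automorphism.

Finally, $x_i$ has degree $w_i^-$ in $(x_0,x_1)$ when $i\leq0$. So for each $j\geq0$, the polynomial $Y_j\circ f^{-m}$ has degree at most $o_0d^m$ in these coordinates once $m$ is large. Thus $\deg((b^{-1}gb)^nf^{-m})\leq Bd^m$ for $m\geq m(n)$, with $B$ independent of $n$. Lemma \ref{lem:deg} gives $b^{-1}gb\sim f$.
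\end{proof}

\subsection{Points of small height}
Let $X$ be $\A^2$ or a smooth geometrically irreducible affine curve over $K$.

\begin{defn}\label{def:adm}
A family $\Phi\geq0$ on $X$ is \emph{admissible} if $\ell\leq B\Phi+O(1)$ for some $B$, and if for every $\varepsilon>0$ there are $q\in\N$, functions $Q_1,\dots,Q_s\in K[X]$, and an adelic constant $(\varepsilon_v)$ of integral less than $\varepsilon$ such that
\[
\Bigl|\Phi_v-\tfrac1q\log\max(1,|Q_1|_v,\dots,|Q_s|_v)\Bigr|\leq\varepsilon_v\quad\text{for all }v.
\]
\end{defn}

Sums and maxima of admissible families are admissible.

\begin{lem}\label{lem:adm}
Let $\Phi$ be the maximum of finitely many families $\lambda G_\phi^+\circ a$, where $\lambda\in\Q_{>0}$, $\phi$ is of H\'enon type and $a:X\to\A^2$ is a morphism. If $\ell\leq B\Phi+O(1)$, then $\Phi$ is admissible.
\end{lem}

\begin{proof}
Consider a term with $\phi=f$. By \eqref{eq:max},
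\[
d^{-n}\ell_0\circ f^n=\max(G_f^+,d^{-2n}G_f^-)+d^{-n}O(1).
\]
For large $n$, the hypothesis gives $\lambda d^{-2n}G_f^-\circ a\leq\Phi+d^{-2n}O(1)$. So replacing each term $\lambda G_f^+\circ a$ by $\lambda d^{-n}\ell_0\circ f^n\circ a$ changes $\Phi$ by $2^{-n}O(1)$. After clearing denominators, the result has the required form.
\end{proof}

\begin{prop}\label{prop:comp}
Let $\Phi,\Psi$ be admissible, with $\Phi_v-\Psi_v$ bounded for every archimedean $v$. Suppose that $\{p\in X(\overline K):h_\Phi(p)+h_\Psi(p)<\varepsilon\}$ is Zariski dense for every $\varepsilon>0$. Then $\Phi_v=\Psi_v$ for almost every archimedean $v$.
\end{prop}

Statements of this kind are familiar consequences of arithmetic equidistribution and the Hodge index theorem \cite{Yu08,YZ17}. Appendix \ref{app} gives a direct proof of this version over finitely generated fields.

\section{Zariski density of common zeros}

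\subsection{Three small heights}

\begin{prop}\label{prop:three}
Let $f,g,\phi$ be of H\'enon type with $f\not\sim g$, and let $b:\A^2\to\A^2$ be nonconstant. Suppose that $\{h_f^++h_g^++h_\phi^+\circ b<\varepsilon\}$ is Zariski dense for every $\varepsilon>0$. Then $b$ is an automorphism, and $b^{-1}\phi b\sim f$ or $b^{-1}\phi b\sim g$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{prop:dich} there are positive rational multiples $G_1$ of $G_g^+$ and $G_2$ of $G_\phi^+\circ b$, and an integer $A\geq 1$, such that
\[
\max(AG_f^+,G_i)=\max(AG_f^+,G_f^-)+O(1)\qquad(i=1,2).
\]
By Lemma \ref{lem:adm} and Proposition \ref{prop:comp}, there is an archimedean place at which
\[
\max(AG_f^+,G_1)=\max(AG_f^+,G_2).
\]
We work at this place. At a point of $\{G_f^+=0\}$ of large norm, both $G_i$ are positive. Hence $G_1=G_2>0$ in a neighborhood of that point.

Let $U=\{G_1>0\}$, and let $\Omega\neq\emptyset$ be the interior of $U\cap\{G_1=G_2\}$. At a point of $U\cap\overline\Omega$ both functions are positive, hence pluriharmonic nearby, and so they agree nearby. Thus $\Omega$ is closed in the connected set $U$, and $\Omega=U$. By continuity, $G_1=G_2=0$ on $\partial U$. This boundary is unbounded, because $U$ and its complement are. But Proposition \ref{prop:dich}, applied to $g$, $\phi$ and $b$, shows that $\max(G_1,G_2)$ is proper. This is a contradiction.
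\end{proof}

Taking $\phi=f^{-1}$ and $b=\id$, we recover the theorem of \cite{DF17,Ab24a}: if $f\not\sim g^{\pm1}$, the common periodic points of $f$ and $g$ are not Zariski dense.

\subsection{Existence of common zeros}
Here we work with the usual absolute value on $\C$. A H\'enon type map has saddle periodic points $q$, and their stable and unstable manifolds $W_f^s(q)$ and $W_f^u(q)$ are injectively immersed copies of $\C$. We use the following result of Bedford, Lyubich and Smillie \cite[\S\S8--9]{BLS93}; see \cite[Lemma 5.1]{DL15}. \emph{A holomorphic disk on which $G_f^+$ is not harmonic has a transverse intersection with $W_f^s(q)$.}

\begin{lem}\label{lem:trans}
Let $q$ be a saddle periodic point of $f$.
\begin{enumerate}
\item Every irreducible algebraic curve meets $W_f^s(q)$ transversally at infinitely many points.
\item If $g\not\sim f$ and $q'$ is a saddle periodic point of $g$, the transverse intersections of $W_f^s(q)$ and $W_g^s(q')$ are Zariski dense.
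\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be the normalization of the curve in (1), and a parametrization $\C\to W_g^s(q')$ in (2). Then $G_f^+\circ\psi$ is unbounded. In (1) this follows from \eqref{eq:curve}. In (2) it follows from Proposition \ref{prop:dich}, because $\psi$ is unbounded and $G_g^+\circ\psi=0$.

A nonnegative harmonic function on a smooth affine curve is constant, so $G_f^+\circ\psi$ is not harmonic. Being continuous, it is not harmonic off any closed discrete set either. Hence there are transverse intersections off any such set. This proves (1). For (2), let $Y$ be an algebraic curve. Since $G_g^+$ is proper on $Y$, the image of $\psi$ is not contained in $Y$. So $\psi^{-1}(Y)$ is closed and discrete, and there are transverse intersections outside $Y$.
\end{proof}

We say that submanifolds $N_i$ \emph{accumulate on} an immersed manifold $W$ if every compact disk in $W$ is a $C^1$ limit of disks in the $N_i$. The inclination lemma \cite[Chapter 2, \S7]{PM82} says that if a submanifold of complementary dimension meets the stable manifold of a hyperbolic fixed point transversally, then its forward images accumulate on the unstable manifold.

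\begin{lem}\label{lem:refl}
Let $r_1,r_2,\dots$ be distinct reflections that are reversors of $f$, and let $q$ be a saddle periodic point. Along a subsequence, the curves $\Fix(r_i)$ accumulate on $W_f^s(q)$ or on $W_f^u(q)$. The former holds if $r_i=\sigma^{-1}f^{m_i}$ with $m_i\to+\infty$. In particular, $\bigcup_i\Fix(r_i)$ meets every curve in an infinite set.
\end{lem}

\begin{proof}
Recall that $\langle f\rangle$ has finite index in $E(f)$. After passing to a subsequence, $r_i=r_1f^{2kj_i}$ with $j_i\to+\infty$ or $j_i\to-\infty$, where $f^k$ fixes $q$ and $r_1f^kr_1=f^{-k}$. By \eqref{eq:fix}, $\Fix(r_i)=f^{-kj_i}(\Fix(r_1))$. Lemma \ref{lem:trans}(1), applied to $f^{\pm1}$, shows that $\Fix(r_1)$ meets both invariant manifolds of $q$ transversally. So the inclination lemma applies. The last assertion follows from Lemma \ref{lem:trans}(1), since transverse intersections persist under small perturbations.
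\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}
When $c$ is an automorphism, put $u_m=c^{-1}f^m$ and $v_n=c^{-1}g^n$, so that $Z_{m,n}=\Fix(u_m)\cap\Fix(v_n)$.

\begin{proof}[Necessity]
Suppose that $Z_I$ is dense. Let $T_N$ be the union of the sets $Z_{m,n}(\overline K)$ over $(m,n)\in I$ with $m,n\geq N$. Each $Z_{m,n}(\overline K)$ is dense in $Z_{m,n}$, and each of the equations $f^m=c$ and $g^n=c$ defines a proper closed set. Hence every $T_N$ is dense.

Proposition \ref{prop:dich} gives $h\leq B(1+h_f^++h_g^+)$. Together with \eqref{eq:small} for $f$ and $g$, this shows that $h$ is bounded on $T_N$ for large $N$, and then that
\[
h_f^++h_g^++h_f^-\circ c+h_g^-\circ c\leq B2^{-N}\quad\text{on }T_N.
\]
This holds for every choice of the field of definition $K$. If $c$ were constant, the points of $T_N$ would be $K$-rational, and finite in number by the Northcott property. So $c$ is nonconstant.

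Apply Proposition \ref{prop:three} with $b=c$, first for $\phi=f^{-1}$ and then for $\phi=g^{-1}$. We find that $c$ is an automorphism, and that each of $c^{-1}f^{-1}c$ and $c^{-1}g^{-1}c$ is equivalent to $f$ or to $g$. These two maps are not equivalent to each other, so there are two cases.

\smallskip\noindent\textbf{Case I.} $c^{-1}f^{-1}c\sim g$ and $c^{-1}g^{-1}c\sim f$. Then $u_mfu_m^{-1}\sim g^{-1}$ and $v_ng^{-1}v_n^{-1}\sim f$, so $v_nu_m\in E^+(f)$. Suppose that $v_nu_m\neq\id$ and $p\in Z_{m,n}$. By Lemma \ref{lem:fix}(1), $p$ is $f$-periodic, and therefore $p=u_m(p)$ is $g$-periodic. Common periodic points are not dense. So for every $N$, some pair contributing to $T_N$ satisfies (E1).

\smallskip\noindent\textbf{Case II.} $c$ is a reversor of both $f$ and $g$. By Lemma \ref{lem:fix}(2), we may choose $K$ so that $Z_{m,n}\subset\A^2(K)$ whenever (E2) fails. For large $N$, the set $T_N$ has only finitely many $K$-points. So some pair contributing to $T_N$ satisfies (E2).
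\end{proof}

\begin{proof}[Sufficiency]
Take exceptional pairs $(m_i,n_i)\in I$, all of the same type, with both coordinates strictly increasing. Let $q$ be a saddle periodic point of $f$.

Suppose they satisfy (E2). Then $c$ is a mirror of both maps. Let $q'$ be a saddle periodic point of $g$. By Lemma \ref{lem:refl}, along a subsequence $\Fix(u_{m_i})$ accumulates on $W_f^s(q)$ and $\Fix(v_{n_i})$ accumulates on $W_g^s(q')$. So every transverse intersection of these stable manifolds is a limit of points of $Z_I$. Lemma \ref{lem:trans}(2) shows that $Z_I$ is dense.

Suppose they satisfy (E1). Then $Z_{m_i,n_i}=\{f^{m_i}=c\}$. Moreover
\[
c^{-1}f^{m_2-m_1}c=u_{m_2}u_{m_1}^{-1}=v_{n_2}^{-1}v_{n_1}=g^{n_1-n_2},
\]
so $c^{-1}f^{-1}c\sim g\not\sim f$. Let $k$ be the period of $q$. We may assume that $m_i=m_1+2kj_i$. Put $q'=f^{m_1}(q)$.

The point $(q,q')$ is a hyperbolic fixed point of $\Theta=(f^{-k},f^k)$. The graph of $f^{m_1}$ is transverse there to the stable manifold $W_f^u(q)\times W_f^s(q')$. Its image under $\Theta^{j_i}$ is the graph of $f^{m_i}$. So these graphs accumulate on $W_f^s(q)\times W_f^u(q')$.

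The graph of $c$ meets this product transversally at $(p,c(p))$ whenever $W_f^s(q)$ and $c^{-1}(W_f^u(q'))$ meet transversally at $p$. Each such $p$ is therefore a limit of points of $Z_I$. Since $c^{-1}(W_f^u(q'))$ is a stable manifold of $c^{-1}f^{-1}c$, Lemma \ref{lem:trans}(2) again shows that $Z_I$ is dense.
\end{proof}

\section{Rigidity along a curve}

The goal of this section is the following statement.

\begin{prop}\label{prop:two}
Let $\Gamma$ be a smooth geometrically irreducible affine curve over $K$, and let $a,b:\Gamma\to\A^2$ be morphisms with $a$ finite and $b$ nonconstant. Suppose that $h_f^+(a(p_i))+h_g^+(b(p_i))\to0$ for distinct points $p_i\in\Gamma(\overline K)$. Then there is $\sigma\in\Aut(\A^2_\C)$ with $b=\sigma a$ and $\sigma^{-1}g\sigma\sim f$.
\end{prop}

We need two lemmas. The first is a uniform version of the auxiliary polynomial argument behind Xie's criterion \cite{Xi24}.

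\begin{lem}\label{lem:aux}
Given $N,B\in\N$, there is $D$ with the following property. For every nonzero $R\in\C[[T_1,\dots,T_N]]$ of order at most $B$, there is a nonzero polynomial $F$ of degree at most $D$ such that
\[
R(z_1,\dots,z_N)=0\quad\Longrightarrow\quad F(z_1,\dots,z_N)=0
\]
whenever the $z_i$ are rational functions on a smooth irreducible projective curve which, for some $\omega>0$, vanish to order at least $\omega$ at a common point and have at most $B\omega$ poles each. Here $R(z)$ is evaluated at that point.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal and $t=NBD+1$. The ideal $(R)+\mathfrak m^t$ has codimension at most $Bt^{N-1}$, which is less than $\binom{D+N}N$ for large $D$. So it contains a nonzero polynomial $F$ of degree at most $D$. If $R(z)=0$, then $F(z)$ has a zero of order at least $t\omega$ and at most $NBD\omega$ poles. Hence $F(z)=0$.
\end{proof}

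Define an automorphism of $T\C^2=\C^4$ by $\widetilde f(p,\eta)=(f(p),d^{-1}Df_p(\eta))$. Define $\widetilde g$ in the same way, using $d'$.

\begin{lem}\label{lem:tangent}
If $p$ is not $f$-periodic and $\eta\neq0$, then $\{\widetilde f^m(p,\eta):m\in\Z\}$ is Zariski dense in $\C^4$.
\end{lem}

\begin{proof}
Let $Y$ be a component of the closure that contains $(p,\eta)$. It is periodic and is not contained in the zero section. By Lemma \ref{lem:branch} it dominates $\C^2$. If $Y\neq\C^4$, then either $Y$ or the closure of the fiberwise cone over $Y$ is a periodic hypersurface dominating $\C^2$.

Take the part of highest degree in $\eta$ of an equation of this hypersurface, and then an irreducible factor $\Lambda$ that involves $\eta$. This is a binary form in $\eta$ of some degree $k\geq1$, and an iterate of $\widetilde f$ multiplies it by a constant. If $k\geq2$, its discriminant is a nonzero polynomial on $\C^2$ with periodic zero set, hence a constant. Then $\{\Lambda=0\}\subset\C^2\times\P^1$ is a connected unramified $k$-sheeted cover of $\C^2$, which is impossible. If $k=1$, an iterate of $f$ preserves an algebraic foliation. But by a theorem of Brunella \cite{Br99}, no H\'enon type map does so.
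\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
\textbf{Step 1: proportionality near one pole.}
Let $\xi$ be a point at infinity of $\Gamma$, with local parameter $t$. By Lemma \ref{lem:branch} and \eqref{eq:filt}, at each archimedean place we have, near $\xi$ and up to bounded terms,
\[
G_f^+\circ a=-\alpha_\xi\log|t|,\qquad G_g^+\circ b=-\alpha_\xi'\log|t|.
\]
The coefficients are rational numbers determined by pole orders. We have $\alpha_\xi>0$ and $\alpha_\xi'\geq0$, with $\alpha_\xi'>0$ exactly when $b$ has a pole at $\xi$.

Let $\lambda=\max_\xi\alpha_\xi'/\alpha_\xi>0$. Choose a rational $\mu\in(0,1)$ such that each ratio $\alpha_\xi'/\alpha_\xi$ either equals $\lambda$ or is less than $\mu\lambda$. Put $G_1=\lambda G_f^+\circ a$, $G_2=G_g^+\circ b$, and
\[
\Phi=\mu G_1+\max(\mu G_1,G_2),\qquad\Psi=\max(2\mu G_1,(1+\mu)G_2).
\]
These families are admissible by \eqref{eq:curve} and Lemma \ref{lem:adm}. They have the same logarithmic growth at every $\xi$. So $\Phi=\Psi$ at some archimedean place, by Proposition \ref{prop:comp}. Near a point $\xi$ where the ratio is $\lambda$, this identity reads $\mu G_1+G_2=(1+\mu)G_2$. Therefore
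\begin{equation}\label{eq:prop}
G_g^+\circ b=\lambda G_f^+\circ a\quad\text{near a common pole $\xi$ of $a$ and $b$.}
\end{equation}
The embedding $K\to\C$ at this place extends to an automorphism of $\C$, and the desired conclusion is algebraic. So we may work at this place from now on.

Let $(s_m,u_m)$ be the coordinates of $f^ma$ used in \eqref{eq:bott}, and let $(s_n',u_n')$ be the analogous coordinates of $g^nb$. For large $m$, the functions $s_m,u_m$ have at most $Bd^m$ poles, and by Lemma \ref{lem:branch} they vanish at $\xi$ to order at least $B^{-1}d^m$. The same holds for $s_n',u_n'$ with $d'^n$ in place of $d^m$. By \eqref{eq:prop},
\begin{equation}\label{eq:beta}
d'^{-n}\log|\beta_g(s_n',u_n')|=\lambda d^{-m}\log|\beta_f(s_m,u_m)|\quad\text{near }\xi.
\end{equation}

\smallskip\noindent\textbf{Step 2: $d$ and $d'$ are multiplicatively dependent.}
Suppose not. Let $\Sigma$ be the set of sufficiently large pairs $(m,n)$ with $1\leq d'^n/d^m\leq2$. By Kronecker's theorem, $\Sigma$ meets every coset of $k\Z^2$, for every $k\in\N$.

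Fix a nonzero rational vector field $\partial$ on $\Gamma$. Differentiating \eqref{eq:beta} shows that the eight functions
\[
s_m,\ u_m,\ d^{-m}\partial s_m,\ d^{-m}\partial u_m,\qquad s_n',\ u_n',\ d'^{-n}\partial s_n',\ d'^{-n}\partial u_n'
\]
annihilate the nonzero power series
\[
R(z,\eta,z',\eta')=\beta_f(z)\,(D\beta_g)_{z'}(\eta')-\lambda\,\beta_g(z')\,(D\beta_f)_z(\eta),
\]
which does not depend on $(m,n)$. Up to bounded terms, $\partial$ at most doubles the number of poles and does not lower the order at $\xi$. So Lemma \ref{lem:aux} gives a single polynomial relation valid for all $(m,n)\in\Sigma$. Returning to affine coordinates and clearing denominators, we get a nonzero polynomial $F$ on $\C^4\times\C^4$ with
\begin{equation}\label{eq:strip}
F\bigl(\widetilde f^m(a,\partial a),\,\widetilde g^n(b,\partial b)\bigr)=0\qquad\text{for }(m,n)\in\Sigma.
\end{equation}

Evaluate this at a point of $\Gamma$ near $\xi$ where $\partial a$ and $\partial b$ are defined and nonzero. The values of $a$ and $b$ there are not periodic, since the Green's functions are positive. The two resulting points of $\C^4$, the polynomial $F$, and the maps $\widetilde f^{\pm1},\widetilde g^{\pm1}$ are defined over a finitely generated subring of $\C$. Modulo any maximal ideal the residue field is finite, so the left side of \eqref{eq:strip} depends only on $(m,n)$ modulo some $k\Z^2$. It therefore vanishes modulo that ideal for all $(m,n)\in\Z^2$. The maximal ideals have zero intersection, so $F$ vanishes on the product of the two full orbits. Lemma \ref{lem:tangent} gives $F=0$, a contradiction.

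\smallskip\noindent\textbf{Step 3: a surface whose iterates have bounded degree.}
Replace $f$ and $g$ by iterates so that $d=d'$, and write $\lambda=k_1/k_2$ with $k_1,k_2\in\N$. Put $\Theta=(f,g)$, and let $\Gamma_n\subset\A^4$ be the curve $(f^na,g^nb)(\Gamma)$. By \eqref{eq:beta} with $m=n$, there are constants $\zeta_n$ such that
\[
\beta_g(s_n',u_n')^{k_2}=\zeta_n\,\beta_f(s_n,u_n)^{k_1}.
\]
These relations have bounded order. By Lemma \ref{lem:aux}, for all large $n$ some irreducible polynomial $F_n$ vanishes on $\Gamma_n$ and has degree at most a fixed $D$.

Products of a monomial for $f$ and a monomial for $g$ form a basis of $\C[\A^4]$, on which $\Theta$ acts by shifting indices. Polynomials of degree at most $D$ involve only finitely many basis elements. So there is $k$ such that $\deg(F\circ\Theta^k)>D$ for every nonconstant $F$ of degree at most $D$. Then $F_n$ and $F_{n+k}\circ\Theta^k$ define distinct irreducible hypersurfaces containing $\Gamma_n$. Hence $\Gamma_n$ lies in an irreducible surface $S_n$ of bounded degree.

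If $\Theta(S_n)\neq S_{n+1}$, then $\Gamma_{n+1}$ is a component of their intersection, and B\'ezout's theorem bounds its degree. But $\deg\Gamma_n\to\infty$ by Lemma \ref{lem:branch}. So there is an irreducible surface $S\supset\Gamma_0$ with $\Theta^n(S)=S_n$ for all large $n$.

\smallskip\noindent\textbf{Step 4: $S$ is a graph.}
This adapts \cite[\S2]{GZ26}. The first projection $S\to\A^2$ is dominant, since otherwise the iterates of the curve $a(\Gamma)$ would have bounded degree. Let $Y\subset\A^2$ be the smallest closed set outside which this projection is finite and \'etale. The corresponding set for $S_n$ is $f^n(Y)$. The $S_n$ lie in a bounded family, so Noetherian induction on the family shows that these sets lie in curves of bounded degree. By Lemma \ref{lem:branch}, $Y$ is finite.

Since $\C^2\setminus Y$ is simply connected, the projection is an isomorphism over it. Regular functions extend across $Y$, so $S$ is the graph of a morphism $\sigma$. The same argument for the second projection shows that $\sigma$ is an automorphism. We have $b=\sigma a$ because $\Gamma_0\subset S$. Finally, $g^n\sigma f^{-n}$ has graph $S_n$ and so has bounded degree. Lemma \ref{lem:deg} gives $\sigma^{-1}g\sigma\sim f$.
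\end{proof}

\section{Common zeros on curves}

Let $a:\Gamma\to C$ be the normalization of $C$. Since $f$ has no periodic curve, the identity $f^m|_C=c|_C$ holds for at most one $m$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $c$ agrees on $C$ with a mirror $\sigma$, apply Lemma \ref{lem:refl} to the reflections among the maps $\sigma^{-1}f^m$, omitting at most one of them. This gives infinitely many solutions.

Conversely, suppose that the set is infinite. Then there are distinct $p_i\in C(\overline K)$ and integers $m_i\to\infty$ with $f^{m_i}(p_i)=c(p_i)$. By \eqref{eq:curve} and \eqref{eq:small}, for every choice of $K$,
\begin{equation}\label{eq:pi}
h(p_i)\text{ is bounded},\qquad h_f^+(p_i)\to0,\qquad h_f^-(c(p_i))\to0.
\end{equation}
If $c|_C$ were constant, the $p_i$ would be $K$-rational, contrary to the Northcott property. So Proposition \ref{prop:two} applies with $g=f^{-1}$ and $b=ca$. It gives a reversor $\sigma$ that agrees with $c$ on $C$. Now $\sigma^{-1}f^{m_i}$ fixes $p_i$. By Lemma \ref{lem:fix}(2), \eqref{eq:pi} and the Northcott property, $\sigma^{-1}f^{m_i}$ is a reflection for all large $i$. Hence $\sigma$ is a mirror.
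\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Condition (1) is clearly sufficient, and (2) is sufficient by Theorem \ref{thm:one}. In case (3), each point of $C\cap\Fix(r)$ is fixed by $\langle H_C,r\rangle$ and so lies in $Z$. Lemma \ref{lem:refl} gives infinitely many such points.

Conversely, let $C\cap Z$ be infinite. If $c$ agrees on $C$ with a positive iterate of one of the maps, then Theorem \ref{thm:one} for the other map gives (1) or (2). Otherwise there are distinct $p_i\in C\cap Z_{m_i,n_i}$ with $m_i,n_i\to\infty$. It remains to deduce (3) from the existence of such a sequence.

The preceding proof gives mirrors $\sigma$ of $f$ and $\rho$ of $g$ that agree with $c$ on $C$, such that $\sigma^{-1}f^{m_i}$ and $\rho^{-1}g^{n_i}$ are reflections for large $i$. It also gives $h_f^+(p_i)+h_g^+(p_i)\to0$. Proposition \ref{prop:two} with $b=a$ then gives $\tau\in H_C$ with $\tau^{-1}g\tau\sim f$. Put
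\[
u_i=\sigma^{-1}f^{m_i},\qquad v_i=\tau^{-1}\rho^{-1}g^{n_i}\tau.
\]
For large $i$, these reflections are reversors of $f$ and fix $p_i$. If $u_i=v_i$ for infinitely many $i$, then (3) holds with $r=u_i$.

Otherwise $\id\neq u_iv_i\in E^+(f)$ for large $i$, so $p_i$ is $f$-periodic by Lemma \ref{lem:fix}(1). Theorem \ref{thm:one} with $c=\id$ gives a reversor $s\in H_C$, which is a reflection by the same lemma. The group $\Lambda_i=\langle s,u_i,v_i\rangle$ fixes $p_i$.

The kernel of $E^+(f)\to\Z$ is finite, and its nontrivial elements have finitely many fixed points. So for large $i$ the group $\Lambda_i\cap E^+(f)$ embeds in $\Z$, and is generated by some $t_i\neq\id$. Put $r_i=st_i$, so that $\Lambda_i=\langle s,r_i\rangle$. Since $r_i$ reverses the axis, $r_i^2$ has translation length zero and is the identity. Since $t_i$ is a product of an even number of reflections, $\Jac r_i=-1$. Thus $r_i$ is a reflection.

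Each $t_i$ has finitely many fixed points and fixes $p_i$. So the $r_i$ take infinitely many values. Finally, $\langle H_C,r_i\rangle$ contains $\tau$, $u_i$ and $v_i$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
By Theorem \ref{thm:dense}, $Z$ is not dense.

(1) The Zariski closures of the sets $\bigcup_{m,n\geq N}Z_{m,n}$ decrease with $N$, so they stabilize. A curve in the stable set would contain distinct points $p_i\in Z_{m_i,n_i}$ with $m_i,n_i\to\infty$. It would then satisfy Theorem \ref{thm:curves}(3), which the hypothesis excludes.

(2) By Theorem \ref{thm:curves}, each of the finitely many curves in the closure of $Z$ lies in some $Z_{m,n}$. The rest of $Z$ is finite.
\end{proof}

\begin{rmk}
Case (3) of Theorem \ref{thm:curves} occurs even when $c$ is not an automorphism. Let $f=(y,y^2-x)$, $C=\{x=y\}$, $\tau=(x,2y-x)$, $g=\tau f\tau^{-1}$ and $c=(x,x)$. The map $\tau$ fixes $C$ pointwise and has infinite order. So $\tau\notin E(f)$ by Lemma \ref{lem:fix}(1), that is, $f\not\sim g^{\pm1}$. The curve $C$ contains infinitely many $f$-periodic points, and each of them solves $f^n(p)=g^n(p)=c(p)$ for arbitrarily large $n$. Hence the additional hypothesis in Corollary \ref{cor:finite}(1) cannot be dropped.
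\end{rmk}

\appendix

\section{Proof of the comparison of admissible families}\label{app}

The argument applies the product formula to a determinant of sections, in the spirit of Berman and Boucksom \cite{BB10}.

\begin{proof}[Proof of Proposition \ref{prop:comp}]
It suffices to compare each of the two families with their maximum, so we assume $\Phi\leq\Psi$. Let $k=\dim X$. For a regular function $F$ on $X_{\C_v}$, put $\|F\|_{n\Phi_v}=\sup|F|_ve^{-n\Phi_v}$, and similarly for $\Psi$. For archimedean $v$, let $V_{n,v}$ be the space of functions for which these two norms are finite.

\smallskip\noindent\textbf{Step 1: a small basis.}
Fix $\varepsilon>0$ and data $q,Q_i,\varepsilon_v$ for $\Phi$ as in Definition \ref{def:adm}. Since $\ell\leq B\Phi+O(1)$, the map $Q=(Q_1,\dots,Q_s):X\to\A^s$ is finite. Let $\overline X\supset X$ be the normalization in $K(X)$ of the projective closure of its image. Let $\mathcal L$ be the pullback of $\mathcal O(1)$ to $\overline X$.

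For $n=qj$, the space $V_n=H^0(\overline X,\mathcal L^j)\subset K[X]$ satisfies $V_n\otimes\C_v=V_{n,v}$ at archimedean places, by normality. In particular $M:=\dim V_n\leq C_0n^k$. We may take $C_0$ independent of $\varepsilon$, because $V_{n,v}$ increases with $n$ and does not depend on the approximation.

The ring $\bigoplus_jV_{qj}$ is finite over the graded subring generated by $1,Q_1,\dots,Q_s\in V_q$. Each homogeneous module generator $F\in V_{qj}$ satisfies a homogeneous integral equation, so $\log|F|\leq j\log^+\|Q\|+O(1)$. Choose a basis $F_1,\dots,F_M$ of $V_n$ consisting of products of generators and monomials in the $Q_i$. Then
\begin{equation}\label{eq:basis}
\log\|F_i\|_{n\Phi_v}\leq n\varepsilon_v+R_v\quad\text{for all }v,
\end{equation}
with an adelic constant $R$ independent of $n$.

\smallskip\noindent\textbf{Step 2: a gain where the functions differ.}
For almost every $v$, both $\Phi_v$ and $\Psi_v$ are uniform limits of their approximations. Let $v$ be such an archimedean place, and suppose $\Phi_v\neq\Psi_v$. We claim that for some $\gamma>0$ and all large $n$, there is a subspace $W_n\subset V_{n,v}$ with
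\begin{equation}\label{eq:gain}
\dim W_n\geq\gamma n^k,\qquad\|F\|_{n\Psi_v}\leq e^{-\gamma n}\|F\|_{n\Phi_v}\quad(F\in W_n).
\end{equation}

A sufficiently good approximation of $\Psi_v$ gives a regular function $T$, an integer $q'$, a number $\theta>0$ and a small closed ball $U$ in $X(\C_v)$ such that
\[
|T|\leq e^{q'\Psi_v}\ \text{ everywhere},\qquad|T|\geq e^{q'(\Phi_v+\theta)}\ \text{ on }U.
\]
Fix $k$ algebraically independent coordinate functions on $X$, and let $P$ be a polynomial of degree at most $D$ in them. Cauchy's estimates and admissibility give $|P|\leq e^{D(B\Psi_v+B')}\sup_U|P|$, with $B,B'$ independent of $P$ and $D$.

For small $\eta>0$, take $D=\lfloor\eta n\rfloor$, $j=\lfloor(n-BD)/q'\rfloor$ and $F=T^jP$. Then
\[
\|F\|_{n\Psi_v}\leq e^{B'D}\sup_U|P|,\qquad
\|F\|_{n\Phi_v}\geq e^{\theta q'j-(n-q'j)\sup_U\Phi_v}\sup_U|P|.
\]
If $\eta$ is small enough, the ratio of these norms is at most $e^{-\theta n/2}$ for large $n$. The functions $T^jP$ form a space of dimension $\binom{D+k}k$. This proves the claim.

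\smallskip\noindent\textbf{Step 3: the product formula.}
Suppose the proposition fails. By countable subadditivity, there are $\gamma>0$, $n_0$, and a set $\Sigma$ of archimedean places of outer measure $\mu>0$ such that \eqref{eq:gain} holds for all $v\in\Sigma$ and $n\geq n_0$. These data do not depend on $\varepsilon$.

Let $n\geq n_0$ be a multiple of $q$. By Zariski density there are $p_1,\dots,p_M\in X(\overline K)$ with $h_\Psi(p_j)<\varepsilon$ and $\Delta=\det(F_i(p_j))\neq0$. For every $v$ and every $K$-embedding of their field of definition into $\C_v$, \eqref{eq:basis} gives
\begin{equation}\label{eq:det}
\log|\Delta|_v\leq n\sum_j\Psi_v(p_j)+M(n\varepsilon_v+R_v)+2M\log(2M)\,\mathbf 1_{v\text{ archimedean}}.
\end{equation}

For $v\in\Sigma$ we may subtract $\gamma^2n^{k+1}$ from the right side. Indeed, John's theorem gives a Hermitian norm $\|\cdot\|$ on $V_{n,v}$ with $\|\cdot\|\leq\|\cdot\|_{n\Phi_v}\leq\sqrt{2M}\,\|\cdot\|$. Extend an orthonormal basis of $W_n$ to an orthonormal basis $(F_i')$ of $V_{n,v}$. By Hadamard's inequality, the determinant of $(F_i)$ in this basis has absolute value at most $\prod\|F_i\|_{n\Phi_v}$. By \eqref{eq:gain} and $\Phi\leq\Psi$,
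\[
|\det(F_i'(p_j))|\leq M!\,(2M)^{M/2}\,e^{-\gamma^2n^{k+1}}\prod_je^{n\Psi_v(p_j)}.
\]
Multiplying these two bounds gives the improvement of \eqref{eq:det}.

Now average over the embeddings and integrate over $M_K$. The product formula gives
\[
\mu\gamma^2n^{k+1}\leq2nM\varepsilon+M\int R_v\,dv+2M\log(2M).
\]
Divide by $n^{k+1}$ and let $n\to\infty$ to get $\mu\gamma^2\leq2C_0\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\end{document}
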